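\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill\rule{2.5mm}{3mm}\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large HALF-ARC-TRANSITIVE GRAPHS OF VALENCY $4$ WITH A\\ METABELIAN GROUP OF AUTOMORPHISMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
A group acting on a graph transitively on vertices and on edges, but not on arcs, preserves an
orientation of the edges. We prove that if the valency is $4$ and the group is metabelian, then the
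graph is arc-transitive only when this orientation is isomorphic to its reverse, apart from one family
of graphs built from the Fano plane. For odd radius this gives an explicit classification of the
half-arc-transitive examples, with their automorphism groups and isomorphisms. In particular, we
decide which of the graphs in the cycle quotient case of Gardiner and Praeger, as described by Kuzman,
Malni\v c and Poto\v cnik, are half-arc-transitive. Their criterion for the normalizer of the
covering group turns out to be valid for the full automorphism group, with exactly three exceptions,
of orders $21$, $42$ and $294$.
\end{abstract}
\hrule

\section{Introductory remarks}

Our graphs are finite, simple and connected, except for a few auxiliary ones. Permutations act on the
right, and rings are commutative with identity.

A group $G\le\Aut X$ is {\em half-arc-transitive} if it is transitive on the vertices and on the edges
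of the graph $X$, but not on its arcs. The graph is called half-arc-transitive if $\Aut X$ has this
property. Such graphs have even valency \cite{T66}, and they exist for every even valency greater than
$2$ \cite{B70}. A half-arc-transitive group preserves two mutually reverse orientations of $X$. Let $D$
be one of them, and let the valency be $4$. The cycles on which consecutive edges have opposite
directions are the {\em alternating cycles}. They have a common length $2n$, and $n$ is the {\em radius}
\cite{M98}. We call $D$ {\em reversible} if it is isomorphic to its reverse. In that case $X$ is
arc-transitive. The difficulty in recognizing half-arc-transitive graphs is that the converse fails,
because an automorphism of $X$ may reverse some edges of $D$ and preserve others.

For tightly attached graphs this difficulty was overcome by Maru\v si\v c \cite{M98} (odd radius) and by
\v Sparl \cite{S08} (even radius). These graphs are cyclic covers of a doubled cycle. Both authors divide
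the $2$-paths into anchors, glides and zigzags, find a {\em generic} $8$-cycle which exists for all values
of the parameters, and compare how often the three kinds of $2$-paths lie on $8$-cycles.

Abelian covers of doubled cycles are the central case in the normal quotient analysis of Gardiner and
Praeger \cite{GP0,GP1}. That analysis was completed by Kuzman, Malni\v c and Poto\v cnik. To an odd prime
$p$ and a proper divisor $g(x)$ of $x^m\pm1$ in $\ZZ_p[x]$ they attach a graph $\Gamma_{g(x)}$, whose
definition we recall in Section~\ref{sec:proof}. Write $g(x)=g_0(x^d)$ with $d$ as large as possible. They
call $g(x)$ {\em weakly reflexible} if it is constant, or if the reciprocal of $g_0(x)$ is a scalar
multiple of $g_0(x)$ or of $g_0(-x)$.

\begin{theorem}[\cite{KMP}]\label{the:KMP}
Let a vertex- and edge-transitive group of automorphisms of a graph $X$ of valency $4$ have an elementary
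abelian minimal normal subgroup of odd order, with a cycle of length $m\ge3$ as its simple quotient. Then
$X$ is isomorphic to some $\Gamma_{g(x)}$. For every $g(x)$, the normalizer in $\Aut\Gamma_{g(x)}$ of the
group of covering transformations is arc-transitive if and only if $g(x)$ is weakly reflexible.
\end{theorem}

This does not say which of the graphs are half-arc-transitive. Indeed, it is observed in \cite{KMP} that
one graph of order $21$ is arc-transitive although its polynomial is not weakly reflexible. The same
question arises for the more general Attebery graphs, of which Poto\v cnik and Wilson \cite{PW} note that
they are often, but not always, half-arc-transitive. Beyond the tightly attached graphs, the closest
result known to us is that of Miklavi\v c, \v Sparl and Wilson \cite{MSW}. They settle the question for
the CPM graphs, which in the setting of Theorem~\ref{the:KMP} correspond to a binomial $(x^m\pm1)/g(x)$.

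All of these graphs admit a metabelian half-arc-transitive group, and our main result needs no further
assumption. The graphs $\E_q$ and $\X(m,R;r)$, and the number $d$, are defined in
Section~\ref{sec:graphs}.

\begin{theorem}\label{the:main}
Let $X$ be a graph of valency $4$ with a metabelian half-arc-transitive group of automorphisms, and let
$D$ be an orientation preserved by this group. Then $X$ is arc-transitive if and only if $D$ is reversible
or $X\cong\E_q$ for some $q\ge0$.
\end{theorem}

For odd radius we determine when $D$ is reversible, and so obtain a classification.

\begin{theorem}\label{the:odd}
The half-arc-transitive graphs of valency $4$ and odd radius which admit a metabelian vertex- and
edge-transitive group are precisely the graphs $\X(m,R;r)$ for which both of the following fail:
\begin{itemize}
\item[(i)] some ring automorphism of $\ZZ[r^d]$ maps $r^d$ to $r^{-d}$ or to $-r^{-d}$, where $d=d(R,r)$;
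\item[(ii)] $m\in\{3,6\}$ and $(r'-2)(r'+1)=7(r'+1)=0$ for some $r'\in\{r,-r,r^{-1},-r^{-1}\}$.
\end{itemize}
\end{theorem}

The case $R=\ZZ_n$ is the theorem of \cite{M98}. The case $R=\ZZ_p[x]/(k(x))$ settles the question for
all the graphs $\Gamma_{g(x)}$; see Corollary~\ref{cor:KMP}. Automorphism groups and isomorphisms are
given in Proposition~\ref{pro:iso}. For even radius we make reversibility explicit only under an extra
hypothesis, stated at the end of the paper.

The method is that of \cite{M98,S08}: the images of a generic $8$-cycle must be spread evenly over
equivalent paths, and each new $8$-cycle forces an equation on the parameters. Over an arbitrary ring the
list of all $8$-cycles is hard to control, since many equations can hold at once. We therefore follow
only the orbit of the generic $8$-cycle, and compare paths of length up to $4$ on it.

Sections~\ref{sec:graphs} and~\ref{sec:notation} describe the graphs and their closed walks, and
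Section~\ref{sec:8} lists the $8$-cycles that are needed. The next three sections treat the graphs
according to their degree of arc-transitivity. The theorems are deduced in Section~\ref{sec:proof}.

\section{The graphs}\label{sec:graphs}

Let $m\ge3$, and let $R$ be a nonzero finite ring of odd order, generated by a unit $r$ with $r^m=\pm1$.
Let $\D(m,R;r)$ be the digraph on $\ZZ_m\times R$ with arcs
$$(i,u)\to(i+1,u\pm r^i),$$
and let $\X(m,R;r)$ be its underlying graph. The translations $(i,u)\mapsto(i,u+b)$, together with
$(i,u)\mapsto(i+1,ru)$ and $(i,u)\mapsto(i,-u)$, generate a metabelian half-arc-transitive group. The
radius is the characteristic of $R$. We have $\D(m,R;-r)=\D(m,R;r)$, and $(i,u)\mapsto(-i,ru)$ maps the
reverse of $\D(m,R;r)$ onto $\D(m,R;r^{-1})$. We let $d(R,r)$ be the largest integer $d$ such that
\begin{equation}\label{eq:d}
R=\ZZ[r^d]\oplus r\ZZ[r^d]\oplus\cdots\oplus r^{d-1}\ZZ[r^d].
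\end{equation}

Let $\E_0$ be the graph on the $21$ flags of the Fano plane, in which two flags are joined by an edge of
colour $+$ if they share a point, and by an edge of colour $-$ if they share a line. For $q\ge1$, colour
the edges of a cycle $Z$ of length $2q$ alternately $+$ and $-$. (For $q=1$ the two edges are parallel.)
Let $\E_q$ be the graph on $V(\E_0)\times V(Z)$ in which $(F,j)$ and $(F',j')$ are adjacent when $FF'$
and $jj'$ are edges of the same colour. We shall see in Lemma~\ref{le:E} that it is connected.

Now let $X$ be any graph of valency $4$ with a metabelian half-arc-transitive group $G$, and let $D$ be a
corresponding orientation. By a theorem of Praeger \cite{Pr89}, a connected arc-transitive digraph of
out-valency $2$, whose arc-transitive group has an abelian normal subgroup that is not semiregular, is one
of the digraphs on $\ZZ_k\times\ZZ_2^l$ with arcs
$(i;b_1,\dots,b_l)\to(i+1;b_2,\dots,b_{l+1})$. These have radius $2$, and are reversed by
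$(i;b_1,\dots,b_l)\mapsto(-i;b_l,\dots,b_1)$. So we assume from now on that {\em every abelian normal
subgroup of $G$ is semiregular}.

Let $A=G'$, and let $m$ be the number of orbits of $A$ on vertices. Fix a vertex $v_0$ and an element
$\sigma\in G$ mapping it to an out-neighbour, and put $v_i=v_0\sigma^i$.

\begin{proposition}\label{pro:group}
The group $G$ is regular on the arcs of $D$. Let $G_{v_0}=\la\tau\ra$ and $\tau_i=\tau^{\sigma^i}$. Then
$\tau$ inverts $A$, and $A$ may be identified with the additive group of a ring $R$ generated by a unit
$r$, so that $\tau_1\tau_0=1_R$ and $\sigma$ acts as multiplication by $r$. Moreover, $2\ne0$ in $R$.
\end{proposition}

\begin{proof}
As $G/A$ is abelian, the stabilizer of an arc of $D$ fixes every $A$-orbit on arcs. As $A$ is semiregular,
distinct arcs with a common tail or a common head lie in different $A$-orbits. By connectivity the
stabilizer is trivial. Hence $G=\la\sigma,\tau\ra$, and $A$ is the normal closure of $c=\tau_1\tau_0$.
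All $\tau_i$ lie in $A\tau$ and so act on $A$ in the same way. Since $\tau_i$ inverts
$c^{\sigma^i}=\tau_{i+1}\tau_i$, the element $\tau$ inverts all the $c^{\sigma^i}$, and these generate
$A$. Thus $A$ is a cyclic $\ZZ[x,x^{-1}]$-module, which gives $R$ and $r$. If $2=0$, then $\la A,\tau\ra$
is an abelian normal subgroup which is not semiregular.
\end{proof}

The out-neighbours of $v_iu$, for $u\in A=R$, are $v_{i+1}u$ and $v_{i+1}(u+r^i)$. So the radius is the
characteristic of $R$, and $(i,u)\mapsto v_iu$ is a covering of $D$ by the connected digraph $\tilde D$
on $\ZZ\times R$ with arcs
$$(i,u)\to(i+1,u+r^i)\ \text{ labelled }+,\qquad (i,u)\to(i+1,u)\ \text{ labelled }-.$$
Define $t_i\in R$ by $t_0=0$ and $t_{i+1}=t_i+r^i$. The group $A$ lifts to the translations, $\sigma$
lifts to $(i,u)\mapsto(i+1,ru)$, and $\tau$ lifts to $(i,u)\mapsto(i,t_i-u)$. The last map interchanges
the two labels and the others preserve them. Hence these maps generate a group $\tilde G$ which is regular
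on the arcs of $\tilde D$, and the fibres of the covering are the orbits of the kernel of $\tilde G\to G$.
The covering is injective on each level $\{i\}\times R$. So this kernel is generated by a central element
$\omega$ which raises levels by $m$, and $D=\tilde D/\la\omega\ra$.

\section{Notation and preliminary results}\label{sec:notation}

We keep the notation of Section~\ref{sec:graphs}, and borrow the terminology of \cite{M98,S08}. A $2$-path
which is not directed is an {\em anchor}. A directed $2$-path is a {\em glide} if the two arcs of a lift
have equal labels, and a {\em zigzag} otherwise. The labels along a path thus change exactly at anchors and
zigzags. The two anchors centred at a vertex divide its neighbours into two pairs, and so do the two glides
and the two zigzags. We denote these three {\em pairings} by $a$, $g$ and $z$. They are preserved by $G$.
By connectivity, {\em an automorphism of $X$ which maps the pairing $a$ to the pairing $a$ at every vertex
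either preserves or reverses $D$}.

Two choices were made above. Replacing $\sigma$ by $\tau\sigma$ changes $r$ to $-r$ and interchanges $g$
and $z$. Reversing $D$, and replacing $\sigma$ by $\sigma^{-1}$, changes $r$ to $r^{-1}$ and keeps the
three pairings.

A step of a walk has {\em direction} $+$ if it follows its arc, and $-$ otherwise. The {\em height} of a
walk is the sum of its directions. For a closed walk it is a multiple of $m$. If a closed walk never
backtracks, not even at its base vertex, then its {\em code} is the cyclic sequence of the pairings which it
uses. Any walk may be moved by $G$ so that it has a lift starting at $(0,0)$ with an arc labelled $+$. If
the $j$th step of this lift has direction $\delta_j$, and its arc has label $\varepsilon_j$ and tail on
level $l_j$, then the {\em polynomial} of the walk is
$$P=\sum_j\delta_j\varepsilon_jx^{l_j}.$$

\begin{lemma}\label{le:poly}
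Let a closed walk have height $h$ and polynomial $P$. Then $P(r)=0$, and if $h=0$ then $P/2$ vanishes at
$r$. Suppose also that the walk never backtracks and starts in direction $+$, and let $\eta=1$ or $-1$
according as its code has an even or odd number of entries other than $g$. Then $r^h=\eta$, and $r$ is a
root of both integer polynomials
$$P_\pm=\tfrac12\bigl(xP\pm(P-1+\eta x^h)\bigr).$$
\end{lemma}

\begin{proof}
A walk from $(0,0)$ of height $h$ and polynomial $P$ ends at $(h,u)$, where $u$ is the value at $r$ of
$\frac12\bigl(P+\frac{x^h-1}{x-1}\bigr)$. The lifts from $(0,0)$ of closed walks of equal height have the
same end. So half the difference of their polynomials vanishes at $r$. Apply this to the given walk and to
its image under $\tau$, whose lift gives $-P$, and for $h=0$ to the trivial walk. Starting the given walk at
its second vertex produces lifts with polynomials $\pm(P-1+\eta x^h)/x$, which gives $P_\pm$. Finally,
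$\omega^{h/m}$ maps the first arc of the lift to the next lift of that arc. So it preserves the labels
precisely when $\eta=1$, and acts on the translations as multiplication by $\eta r^h$. Being central, it
acts trivially.
\end{proof}

\begin{lemma}\label{le:determined}
The digraph $D$ is determined up to isomorphism by $(R,r)$ and the code of one closed walk of height $m$.
If $|R|$ is odd and $m\ge3$, then $D\cong\D(m,R;r)$.
\end{lemma}

\begin{proof}
The pair $(R,r)$ determines $\tilde D$ and $\tilde G$. The code determines the image of an arc under
$\omega$, and hence $\omega$. If $|R|$ is odd, use the coordinates $(i,y)$ with $y=2u-t_i$. The arcs become
$(i,y)\to(i+1,y\pm r^i)$, and the generators of $\tilde G$ act on $y$ by affine maps independent of $i$. As
$\omega$ centralizes the translations, it has the form $(i,y)\mapsto(i+m,y+b)$, and $r^m=\pm1$. Here
$b=\pm P(r)$ for a closed walk, so $b=0$.
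\end{proof}

\begin{lemma}\label{le:rev}
Each of the following implies that $D$ is reversible:
\begin{itemize}
\item[(i)] $m\le2$ or $r^2=1$;
\item[(ii)] $r\mapsto r^{-1}$ extends to an automorphism of $R$, and the code of some closed walk of height
$m$ is unchanged when read backwards;
\item[(iii)] $r\mapsto-r^{-1}$ extends to an automorphism of $R$, and the code of some closed walk of height
$m$ is unchanged when read backwards with $g$ and $z$ interchanged.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) let $B=A$ or $B=\la A,\sigma^2\ra$, respectively. This is an abelian normal subgroup, hence
semiregular, with at most two orbits. Identify each orbit with $B$. If there is one orbit, then
$b\mapsto-b$ reverses $D$. If there are two, then every arc joins them, and $(j,b)\mapsto(1-j,-b)$ reverses
$D$. In cases (ii) and (iii), the given walk traversed backwards has height $m$ in the reverse of $D$, and
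Lemma~\ref{le:determined} applies.
\end{proof}

{\em Until the end of Section~\ref{sec:s3} we assume that $m\ge3$}, and we write $\Gamma=\Aut X$. Since
$|R|\ge3$, the graph has at least $9$ vertices.

\section{The $8$-cycles}\label{sec:8}

Call a vector $f\in\{+,-\}^6$ {\em realized} if $X$ has a closed walk of length $8$, without backtracking,
whose steps have directions
$$f_1,\ f_1,\ f_2,\ f_3,\ f_4,\ f_4,\ f_5,\ f_6,$$
and whose only glides are formed by steps $1,2$ and by steps $5,6$. The labels of its lift are
$+,+,-,+,-,-,+,-$, and $\eta=1$. For $f=(+,-,-,+,-,-)$ the height and the polynomial are both zero, so
this vector is always realized. It gives the {\em generic} $8$-cycle of \cite{M98,S08}, with code
$gazagaza$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|l|l}
Row & $f$ & Height & Polynomial & Equations\\ \hline
1 & $+-++++$ & 6 & $1+3x-x^2-x^3+x^4-x^5$ & $(r-2)(r+1)=7(r+1)=0$\\
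2 & $+-+++-$ & 4 & $1+3x-x^2-x^3+2x^4$ & $2(r^2-1)=1+r+r^2+r^3=0$\\
3 & $+-++-+$ & 4 & $1+3x-x^2-3x^3$ & $(r+2)(r^2-1)=0$\\
4 & $+-+--+$ & 0 & $4x+2-2x^{-1}$ & $(2r-1)(r+1)=0$\\
5 & $+-+-+-$ & 0 & $4+4x$ & $2(r+1)=0$\\
6 & $--+++-$ & 0 & $2-2x^{-1}-2x^{-2}+2x^{-3}$ & $(r-1)^2(r+1)=0$
\end{tabular}
\caption{The vectors with $(f_2,f_3)=(-,+)$.}\label{tab}
\end{table}

\begin{lemma}\label{le:table}
If a vector $f$ with $(f_2,f_3)=(-,+)$ is realized, then so is a row of Table~\ref{tab}. If $f_1=f_4$, this
is one of rows $1$--$3$. A realized row implies the equations listed in it.
\end{lemma}

\begin{proof}
The height is $2f_1+2f_4+f_5+f_6$, and it is not $\pm2$. Suppose that $f_1=f_4$. Traversing the walk
backwards realizes $-(f_4,f_3,f_2,f_1,f_6,f_5)$, so we may take $f_1=f_4=+$. This leaves rows $1$--$3$. If
$f_1\ne f_4$, then $f_5\ne f_6$. This leaves rows $4$--$6$ and the vector $(-,-,+,+,-,+)$, which is row $4$
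started at its fifth step.

The equations come from Lemma~\ref{le:poly}. In rows $4$--$6$ we use $P/2$. In row $1$ we have
$P_+=-x(x-2)(x+1)$, and $P\equiv-7(x+1)$ modulo $(x-2)(x+1)$. In row $2$ we have
$P_+=2x+x^2-x^3+x^4+x^5$ and $P_-=-x+2x^2-2x^4+x^5$, and $r^4=1$. In row $3$ we have
$P_+=x(2+x)(1-x^2)$.
\end{proof}

\begin{lemma}\label{le:row2}
If row $2$ is realized, then $D$ is reversible.
\end{lemma}

\begin{proof}
Here $m=4$, and the code $gaazgzaa$ is unchanged when read backwards. By Lemma~\ref{le:rev} it suffices to
show that $r^{-1}$ satisfies every equation that $r$ does. Put $y=r^2-1$. The equations $r^4=1$, $2y=0$ and
$1+r+r^2+r^3=0$ are invariant under $r\mapsto r^{-1}$. Modulo these, any other equation has the form
$k_0+k_1r+k_2r^2=0$ with integers $k_i$, and replacing $r$ by $r^{-1}=r+ry$ changes its left side by
$k_1ry$. So it is enough to show that $y=0$ when $k_1$ is odd.

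Multiply the equation by $1+r$. Since $r(1+r)=1+r+y$ and $r^2(1+r)=-(1+r)$, we get $y=k(1+r)$ for an integer
$k$. Hence $(r-1)y=ky$. If $k$ is odd, then $ry=0$ and so $y=0$. If $k$ is even, then $(1+r)y=0$, so
$0=(1+r)(2+y)=2(1+r)$, and again $y=0$.
\end{proof}

\begin{lemma}\label{le:E}
Each $\E_q$ is arc-transitive, and $\E_0\cong\X(3,\ZZ_7;2)$. For $q\ge1$, the graph $\E_q$ has a metabelian
half-arc-transitive group with $m=6$, $R=\ZZ_7\times\ZZ_q$ and $r=(2,-1)$, for which row $1$ is realized.
\end{lemma}

\begin{proof}
Colour the arc $(i,u)\to(i+1,u\pm2^i)$ of $\D(3,\ZZ_7;2)$ by its sign. Each colour class consists of seven
directed triangles. The $+$ triangle through $(0,u)$ meets the $-$ triangle through $(0,u')$ precisely when
$u'-u\in\{0,2,6\}$. This is a planar difference set, so we have identified the coloured graph with $\E_0$.
Let $G_0$ be its group of order $42$ from Section~\ref{sec:graphs}.

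Orient $\E_q$ by the first coordinate. The pairs in $G_0\times\Aut Z$ whose two members both preserve or both
interchange the colours form a metabelian group, regular on the arcs of this orientation. Consider the
stabilizer of a component, and choose $\sigma$ to preserve the colours. It acts on $Z$ as a reflection, while
$\tau_1\tau_0$ is a nontrivial translation of $\E_0$ paired with a rotation of $Z$ through two steps. So $R$
is the subring of $\ZZ_7\times\ZZ_q$ generated by $r=(2,-1)$. This is the whole ring, because $r+1=(3,0)$.
The walk of row $1$ closes in $\E_0$, since $P(2)=-21$. It closes in $Z$, since its colours
$+,+,-,+,-,-,+,-$ cancel in pairs. The height of any closed walk is even and divisible by $3$, so $m=6$.
Thus the component has $42q$ vertices and is all of $\E_q$.

Finally, some collineation fixes a given flag and interchanges the two other flags through its point. Acting
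on the first coordinate, it fixes a vertex of $\E_q$ and interchanges an in-neighbour with an out-neighbour.
This applies also to $\E_0$.
\end{proof}

\begin{lemma}\label{le:row1}
If $(r-2)(r+1)=7(r+1)=0$ and $r\ne-1$, then $R=\ZZ_7\times\ZZ_q$ and $r=(2,-1)$ for some $q\ge1$. If
moreover row $1$ is realized, then either $m=6$ and $X\cong\E_q$, or $m=3$ and $X\cong\E_0$.
\end{lemma}

\begin{proof}
The element $e=5(r+1)$ is a nonzero idempotent with $7e=0$, $re=2e$ and $(r+1)(1-e)=0$. This gives the first
claim. If row $1$ is realized, then $m\in\{3,6\}$. For $m=6$ apply Lemmas~\ref{le:determined}
and~\ref{le:E}. For $m=3$, the equation $r^3=\pm1$ gives $q\le2$. A closed walk of height $3$ has odd length,
so its polynomial does not vanish at $1\in\ZZ_2$. Hence $q=1$, and $X\cong\X(3,\ZZ_7;2)$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{lemma}\label{le:general}
Suppose that $X$ is arc-transitive but not $2$-arc-transitive. Then $D$ is reversible, or, for a suitable
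choice of the orientation and of $\sigma$, row $1$ is realized and $r\ne-1$.
\end{lemma}

\begin{proof}
If $\Gamma$ preserves the anchors, then $D$ is reversible. Otherwise, as $\Gamma_v$ is not $2$-transitive on
the neighbours of $v$, it fixes one of the pairings $g,z$ and interchanges the other with $a$. Choose $\sigma$
so that $\Gamma$ preserves the glides. Then $\Gamma_v$ induces a dihedral group of order $8$ on the neighbours
of $v$.

Call a $j$-arc {\em turning} if it contains no glide. The group $\Gamma$ is transitive on turning $2$-arcs. A
turning $j$-arc has two turning extensions by one step, one in each direction. Hence the $G$-orbits of turning
$j$-arcs correspond to their vectors of directions. Consecutive equal directions mark a zigzag, and opposite
ones an anchor.

Let $O\subseteq\{+,-\}^4$ describe the $\Gamma$-orbit of the turning $4$-arc formed by steps $2$ to $5$ of the
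generic $8$-cycle. Then $(+,-,-,+)\in O$, and every pair of consecutive coordinates takes all four values on
$O$. Since $\Gamma$ preserves the glides, every $o\in O$ is the initial part $(f_1,f_2,f_3,f_4)$ of a realized
vector.

\smallskip
Case 1: {\em no $o\in O$ has $o_1=o_4$ and $o_2\ne o_3$.} Let $j\in\{2,3\}$ be the largest number such that
$\Gamma$ is transitive on turning $j$-arcs. The stabilizer of a turning $j$-arc fixes both of its turning
extensions, and by induction all longer ones. The same holds for extensions backwards. So a member of $O$ is
determined by its first $j$ coordinates and also by its last $j$ coordinates, and $|O|=2^j$. For
$\varphi\in\Gamma$, put $\chi(v)=1$ if $\varphi$ maps the pairing $a$ at $v$ to the pairing $a$ at $v\varphi$,
and $\chi(v)=-1$ otherwise.

Let $j=2$. The member of $O$ with middle $(+,-)$ is $(+,+,-,-)$, because $(-,+,-,+)$ has the same last two
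coordinates as $(+,-,-,+)$. The member with middle $(-,+)$ is $(-,-,+,+)$, because $(+,-,+,-)$ has the same
first two coordinates as $(+,-,-,+)$. The fourth member must then be $(-,+,+,-)$. So anchors and zigzags
alternate on all $4$-arcs of the orbit, and $\chi$ takes equal values on adjacent vertices. Choose $\varphi$
mapping a turning $2$-arc with directions $(+,+)$ to one with directions $(-,-)$. Then $\chi=1$ everywhere, and
$\varphi$ reverses $D$.

Let $j=3$. Then $O$ contains the four vectors with $o_2\ne o_3$ and $o_1\ne o_4$. One of them, $(+,-,+,-)$, is
unchanged when the $4$-arc is traversed backwards. So the orbit is closed under this operation, and it contains
$(-,+,+,-)$ as well as $(+,-,-,+)$. Comparing the last three coordinates, we find that the remaining members
are $(+,+,+,+)$ and $(-,-,-,-)$. Thus the orbit consists of the turning $4$-arcs whose first and third inner
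vertices use the same pairing. Hence $\chi$ takes equal values at the ends of every anchor and every zigzag,
and so at any two vertices with a common neighbour. Choose $\varphi$ mapping a turning $3$-arc with directions
$(+,+,+)$ to one with directions $(-,-,-)$. Then $\chi=1$ at two adjacent vertices, hence everywhere, and
$\varphi$ reverses $D$.

\smallskip
Case 2: {\em some $o\in O$ has $o_1=o_4$ and $o_2\ne o_3$.} Reversing $D$ if necessary, we may assume that
$(o_2,o_3)=(-,+)$. By Lemma~\ref{le:table} one of rows $1$--$3$ is realized. Rows $1$ and $2$ give the
conclusion, by Lemmas~\ref{le:rev}(i) and~\ref{le:row2}. So let row $3$ be realized. Then $m=4$ and $r^4=1$.
Put $y=r^2-1=r^{-2}-1$, so that $r^2y=-y$. Row $3$ gives $ry=-2y$, and hence $5y=0$.

Some member of $O$ has middle $(+,-)$. So a row of the table is realized in the reverse of $D$, with $r^{-1}$
in place of $r$. It is not row $1$, since $m=4$. Rows $2$, $5$ and $6$ give $2y=0$. Rows $3$ and $4$ give
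$r^{-1}y=-2y$, so that $y=4y$. In every case $y=0$, and $D$ is reversible by Lemma~\ref{le:rev}(i).
\end{proof}

\section{The case $s=2$}\label{sec:s2}

Now let $X$ be $s$-arc-transitive but not $(s+1)$-arc-transitive, where $s\ge2$. For valency $4$ the vertex
stabilizers are known from work of Gardiner and Weiss; see \cite{P09,W87}. If $s=2$, then $\Gamma_v$ is $A_4$
or $S_4$. If $s=3$, it is $\ZZ_3\times A_4$, $\ZZ_3\rtimes S_4$ or $S_3\times S_4$. Otherwise $s\in\{4,7\}$,
and $\Gamma_v$ is an extension of a $3$-group by $\mathrm{GL}(2,3)$.

In the last case $\Gamma_v$ acts on the neighbours of $v$ as $\mathrm{PGL}(2,3)$. An involution of
$\mathrm{GL}(2,3)$ induces the identity or a transposition there, whereas $\tau$ induces a double
transposition. Therefore $s\in\{2,3\}$.

\begin{lemma}\label{le:s2}
If $s=2$, then $D$ is reversible.
\end{lemma}

\begin{proof}
The stabilizer of an arc $(u,v)$ is $\ZZ_3$ or $S_3$, and it is transitive on the pairings at $u$ and on those
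at $v$. So there are one or three equivariant bijections between these two sets. An automorphism reversing the
arc, followed by inversion of the bijection, permutes them with order at most $2$ and hence fixes one. We thus
obtain a $\Gamma$-invariant rule for transporting pairings along arcs, in which opposite arcs give inverse
bijections. Along every arc of $D$ the transport is the same permutation $\pi$ of $\{a,g,z\}$.

Suppose that $\pi^2=1$. Then the transport is $\pi$ in both directions. Let $\varphi\in\Gamma_{v_0}$ induce a
double transposition different from that of $\tau$. It fixes the three pairings at $v_0$ and commutes with the
transport, so it preserves $a$, $g$ and $z$ everywhere. It maps an in-neighbour of $v_0$ to an out-neighbour,
so it reverses $D$.

Now let $\pi$ have order $3$. Identify $a,g,z$ with $0,1,2\in\ZZ_3$, and choose $\sigma$ so that $\pi$ adds $1$.
Transporting a pairing back to the start of a walk subtracts the height reached so far. The vertices of the
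generic $8$-cycle have heights $0,1,2,1,0,1,2,1$ and use the pairings $a,g,a,z,a,g,a,z$. These are transported
back to $0,0,1,1,0,0,1,1$. An automorphism of order $3$ fixing the first arc changes this sequence to
$1,1,2,2,1,1,2,2$. Reconstructing the image step by step, and changing direction at each anchor, we obtain
$$\begin{array}{l|ccccccccc}
\text{height}&0&1&2&3&4&5&4&5&6\\
\text{pairing}&g&z&g&z&z&a&a&g&
\end{array}$$
This closed walk has height $6$ and $\eta=-1$. Since $\omega^2$ preserves the labels, $m\ne3$, and so $m=6$. Its
polynomial is $P=1-x-x^2+x^3-3x^4-x^5$, and Lemma~\ref{le:poly} gives
$$1+r^2+2r^3+r^4=0,\qquad 1-r^2+2r^3-r^4=0.$$
Subtracting yields $2r^2=-2$, and adding then yields $4r=2$. Hence $2r=4r^2=-4$ and $10=0$. So $R$ is a quotient
of $\ZZ_5\times\ZZ_2[x]/\bigl((x^2+x+1)^2\bigr)$ with $r=(3,x)$. On every such quotient $r\mapsto-r^{-1}$ extends
to an automorphism. The cyclic code $gzgzzaag$ is unchanged when read backwards with $g$ and $z$ interchanged,
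so Lemma~\ref{le:rev}(iii) applies.
\end{proof}

\section{The case $s=3$}\label{sec:s3}

Here we use the generic $8$-cycle in its algebraic form: every element of $A\tau$ is an involution, so
$(\tau_0\tau_1\tau_2)^2=1$.

\begin{lemma}\label{le:s3}
If $s=3$, then $D$ is reversible.
\end{lemma}

\begin{proof}
The kernel $K_v$ of $\Gamma_v$ on the neighbours of $v$ is $\ZZ_3$ or $S_3$. It centralizes the four-group
$V_v=O_2(\Gamma_v)$, which is regular on these neighbours. The involutions of $V_v$ correspond to the pairings at
$v$. If $u$ and $v$ are adjacent, then $K_u\cap K_v=1$, for otherwise $O_3(K_u)=O_3(K_v)$ would be normal in the
edge-transitive group $\la\Gamma_u,\Gamma_v\ra$. So $K_u$ centralizes $K_v$, and permutes the involutions of $V_v$
faithfully and transitively.

Write $V=V_{v_0}$, $W=V_{v_1}$, $K=K_{v_0}$ and $L=K_{v_1}$. We need two facts.

\smallskip
(A) {\em No involution of $V$ commutes with an involution of $W$.} Otherwise the first would fix $v_0$ and another
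neighbour of $v_1$ while moving $v_1$, which gives a $4$-cycle. A $3$-arc-transitive graph of valency $4$ with a
$4$-cycle is $K_{4,4}$, but $X$ has at least $9$ vertices.

(B) {\em If $w_1,w_2\in W$ are distinct involutions, then no involution $u\in V$ commutes with $w_1uw_2$.} Otherwise,
taking inverses and conjugating by $K$, we see that $u$ commutes with $w_1uw_3$ too, where $w_3=w_1w_2$. Then it
commutes with $(w_1uw_2)^{-1}w_1uw_3=w_1$, contrary to (A).

\smallskip
Write $\tau_0=\alpha\kappa$ and $\tau_1=\beta\lambda$, with $\alpha\in V$, $\kappa\in K$, $\beta\in W$ and
$\lambda\in L$. Let $\beta_1\in W$ map $v_0$ to $v_2$, put $\beta_2=\beta\beta_1$, and write
$\tau_2=(\alpha'\kappa')^{\beta_1}$ with $\alpha'\in V$ and $\kappa'\in K$. The involutions $\alpha$, $\beta$ and
$\alpha'^{\beta_1}$ correspond to the pairing $a$ at $v_0$, $v_1$ and $v_2$. The elements $\kappa,\lambda,\kappa'$ are
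conjugate and have order at most $2$. Put $\xi=\kappa\beta_2$ and $\zeta=\kappa'\beta_1$. Both are centralized by $L$,
and $\tau_0\tau_1\tau_2=\alpha\xi\lambda\alpha'\zeta$. Hence
\begin{equation}\label{eq:word}
\alpha\,\xi\,\alpha'^{\lambda}\,\zeta\,\alpha^{\lambda}\,\xi\,\alpha'\,\zeta=1.
\end{equation}
If $\lambda\ne1$, then $L\cong S_3$ and $\lambda$ fixes exactly one involution of $V$. So the following four cases are
exhaustive.

\smallskip
Case $\alpha^\lambda=\alpha=\alpha'$. Transport pairings across a $2$-path $(u,v,u')$ by the element of $V_v$ mapping
$u$ to $u'$. This rule is $\Gamma$-invariant. Applying $\tau_1$ to $\alpha$ and $\alpha^{\beta_1}$, we see that the
pairings $a$ at the four neighbours of $v_1$ are the conjugates of $\alpha$ under $W$. So the transport preserves $a$
across the $2$-paths centred at $v_1$, and hence across all $2$-paths. Now $\beta_1$ preserves $a$ at $v_1$ and at its
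neighbours, and therefore everywhere. It maps $v_0$ to $v_2$, so it reverses $D$.

Case $\lambda=1$ and $\alpha\ne\alpha'$. Then (\ref{eq:word}) reads $(\alpha\beta_2\alpha'\beta_1)^2=1$. Rotating and
inverting this relation interchanges $\alpha$ and $\alpha'$. Conjugating by $L$, we obtain it for every ordered pair of
distinct involutions of $V$. So $\alpha$ and $\alpha\alpha'$ both invert $\beta_2\alpha'\beta_1$, and $\alpha'$
centralizes it. This contradicts (B).

Case $\alpha^\lambda\ne\alpha$ and $\alpha'^\lambda\ne\alpha'$. Then $\alpha'\in\{\alpha,\alpha^\lambda\}$. So
(\ref{eq:word}) contains a subword $\alpha^\lambda\theta\alpha^\lambda$ with $\theta\in\{\xi,\zeta\}$, and its other two
letters from $V$ equal $\alpha$. Conjugation by the involution of $L$ fixing $\alpha$ changes only this subword,
replacing $\alpha^\lambda$ by $\alpha^\lambda\alpha$. Hence $\alpha$ commutes with $\theta$. As it also centralizes $K$,
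it commutes with $\beta_1$ or $\beta_2$, contrary to (A).

Case $\lambda$ fixes exactly one of $\alpha,\alpha'$. Reversing $D$ interchanges the roles of $v_0$ and $v_2$, so we may
assume that $\alpha^\lambda=\alpha$. Comparing (\ref{eq:word}) with its conjugate by $\lambda$, we find that
$\alpha'\alpha'^\lambda=\alpha$ commutes with $\zeta\alpha\xi=\kappa'\kappa\,\beta_1^\kappa\alpha\beta_2$, and hence with
$\beta_1^\kappa\alpha\beta_2$. Now $\lambda$ moves the pairing $a$ at $v_2$. Conjugating by $\sigma^{-1}$ shows that
$\kappa$ moves $\beta$. So $\kappa$ does not interchange $\beta_1$ and $\beta_2$, and we have a contradiction to (B).
\end{proof}

\section{Proof of Theorems~\ref{the:main} and~\ref{the:odd}}\label{sec:proof}

\noindent{\sc Proof of Theorem~\ref{the:main}:}
Each of the two conditions implies arc-transitivity, the second by Lemma~\ref{le:E}. Conversely, let $X$ be
arc-transitive and $D$ not reversible. Then the assumption of Section~\ref{sec:graphs} holds, and $m\ge3$ by
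Lemma~\ref{le:rev}. By Sections~\ref{sec:s2} and~\ref{sec:s3}, the graph is not $2$-arc-transitive. By
Lemma~\ref{le:general}, for a suitable choice of the orientation and of $\sigma$, row $1$ is realized and $r\ne-1$. Now
Lemmas~\ref{le:table} and~\ref{le:row1} give $m\in\{3,6\}$, $(r-2)(r+1)=7(r+1)=0$, and $X\cong\E_q$ for some $q\ge0$.
\hfill\rule{2.5mm}{3mm}\medskip

It remains to study the digraphs $\D(m,R;r)$. In the next proof, the additivity argument is a familiar one for
colour-preserving automorphisms of abelian Cayley graphs (compare \cite{HKMM}). The number $d$ extends the invariant
used in \cite{KMP} for elementary abelian covers.

\begin{lemma}\label{le:affine}
Let $d=d(R,r)$. Then $\D(m,R;r)\cong\D(m',R';r')$ if and only if $m=m'$, $d=d(R',r')$, and some ring isomorphism
$\ZZ[r^d]\to\ZZ[r'^d]$ maps $r^d$ to $\pm r'^d$. The isomorphisms fixing $(0,0)$ are the maps
$(i,u)\mapsto(i,\theta(u))$, where $\theta$ is an additive bijection with $\theta(r^i)=\pm r'^i$ for all $i$. The vertex
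stabilizer in $\Aut\D(m,R;r)$ is $\ZZ_2^d$.
\end{lemma}

\begin{proof}
The greatest common divisor of the heights of closed walks is $m$. So isomorphic digraphs have $m=m'$, and an isomorphism
fixing $(0,0)$ preserves the first coordinate. Since the radius is odd, $(i+1,u)$ is the vertex opposite to $(i,u)$ on the
alternating cycle through the out-going arcs of $(i,u)$. Hence the isomorphism has the form $(i,u)\mapsto(i,\theta(u))$,
where $\theta$ maps $\{u\pm r^i\}$ to $\{\theta(u)\pm r'^i\}$ for all $u$ and $i$.

Write $\theta(u+r^i)-\theta(u)=\epsilon_i(u)r'^i$ with $\epsilon_i(u)=\pm1$. Injectivity gives
$\epsilon_i(u\pm r^i)=\epsilon_i(u)$. Suppose that $\epsilon_i(u+r^j)=-\epsilon_i(u)$. Computing $\theta(u+r^i+r^j)$ in two
ways gives $2\epsilon_i(u)r'^i=(\epsilon_j(u)-\epsilon_j(u+r^i))r'^j$. Then $r'^j=\pm r'^i$, so $r^j=\pm r^i$ by injectivity,
a contradiction. Thus each $\epsilon_i$ is constant and $\theta$ is additive. Conversely, each such $\theta$ gives an
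isomorphism.

The vertex stabilizer is therefore the elementary abelian $2$-group $E$ of additive automorphisms with $r^i\mapsto\pm r^i$. As
$|R|$ is odd, $R$ is the direct sum of the common eigenspaces of $E$. Multiplication by $r$ normalizes $E$. So there is a number
$e$ such that $r^i$ and $r^j$ lie in the same eigenspace precisely when $i\equiv j\pmod e$, and (\ref{eq:d}) holds for $e$.
Whenever (\ref{eq:d}) holds for a number, all sign sequences with that period occur in $E$. Hence $e=d$, and $E\cong\ZZ_2^d$
consists of the sign sequences of period $d$.

For an isomorphism $\theta$ it follows that $d=d(R',r')$. The map $u\mapsto\theta^{-1}(r'^{-1}\theta(ru))$ lies in $E$ and has
signs $\epsilon_i\epsilon_{i+1}$. These have period $d$, so $\epsilon_i\epsilon_{i+d}$ is independent of $i$. Thus
$\epsilon_0\theta$ restricts to a ring isomorphism with $r^d\mapsto\pm r'^d$. Conversely, such a ring isomorphism $\psi$ gives
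$\theta(r^ju)=r'^j\psi(u)$, for $0\le j<d$ and $u\in\ZZ[r^d]$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{the:odd}:}
By Lemmas~\ref{le:determined} and~\ref{le:rev}, every graph of the kind described is some $\X(m,R;r)$. By
Lemma~\ref{le:affine}, condition (i) says that $\D(m,R;r)$ is reversible. If (i) fails and the graph is arc-transitive, then the
proof of Theorem~\ref{the:main} gives (ii). Conversely, let (ii) hold. We may assume that $r'=r$. If $r=-1$, then
Lemma~\ref{le:rev} applies. Otherwise $R=\ZZ_7\times\ZZ_q$ and $r=(2,-1)$, with $q$ odd and with $q=1$ if $m=3$. By
Lemmas~\ref{le:determined} and~\ref{le:E} the graph is $\E_0$ or $\E_q$, and so it is arc-transitive.
\hfill\rule{2.5mm}{3mm}\medskip

\begin{proposition}\label{pro:iso}
Let $X=\X(m,R;r)$ be half-arc-transitive and let $d=d(R,r)$. Then $\Aut X$ has order $2^dm|R|$, its vertex stabilizers are
$\ZZ_2^d$, and the translations form a normal subgroup. Moreover, $X\cong\X(m',R';r')$ if and only if $m=m'$, $d=d(R',r')$, and
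some ring isomorphism $\ZZ[r^d]\to\ZZ[r'^d]$ maps $r^d$ to one of $\pm r'^{d}$, $\pm r'^{-d}$.
\end{proposition}

\begin{proof}
A half-arc-transitive graph has only two orientations preserved by its automorphism group. So $\Aut X=\Aut\D(m,R;r)$, and an
isomorphism of the graphs maps $\D(m,R;r)$ to $\D(m',R';r')$ or to its reverse. Apply Lemma~\ref{le:affine}.
\end{proof}

We return to the graphs of \cite{KMP}. Let $m\ge3$, let $p$ be an odd prime, and let $g(x)k(x)=x^m\pm1$ in $\ZZ_p[x]$, with
$l=\deg k\ge1$. Let $u_0,\dots,u_{m-1}$ be the columns of the $l\times m$ matrix whose rows are the coefficient vectors of
$g,xg,\dots,x^{l-1}g$. The graph $\Gamma_{g(x)}$ has vertex set $\ZZ_m\times\ZZ_p^l$, and $(i,u)$ is adjacent to
$(i+1,u\pm u_i)$.

\begin{corollary}\label{cor:KMP}
The graph $\Gamma_{g(x)}$ is half-arc-transitive if and only if $g(x)$ is not weakly reflexible, with the following exceptions,
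which are arc-transitive: $p=7$ and, up to the substitutions $x\mapsto\pm x^{\pm1}$ and factors $cx^j$,
$$(m,k(x))=(3,\,x-2),\qquad(6,\,x-2)\qquad\text{or}\qquad\bigl(6,\,(x-2)(x+1)\bigr).$$
These are the graphs $\E_0$, $\E_1$ and $\E_7$, of orders $21$, $42$ and $294$.
\end{corollary}

\begin{proof}
The linear relations among the $u_i$ form the dual of the code generated by $g(x)$, which is generated by the reciprocal of $k(x)$.
Hence $\Gamma_{g(x)}\cong\X(m,R;x)$ with $R=\ZZ_p[x]/(k(x))$. By Lemma~\ref{le:affine}, an automorphism preserving or reversing the
orientation normalizes the translations. Conversely, an automorphism normalizing them permutes the $m$ levels, and so preserves or
reverses the orientation. By Theorem~\ref{the:KMP}, condition (i) of Theorem~\ref{the:odd} therefore says that $g(x)$ is weakly
reflexible. If (i) fails and (ii) holds, then $R=\ZZ_7\times\ZZ_q$ has characteristic $p$, so $p=7$ and $q\in\{1,7\}$, with $q=1$ if
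$m=3$. In the three resulting cases $d=1$, and (i) does fail, since the roots of $k(x)$ are not permuted by $x\mapsto\pm x^{-1}$.
\end{proof}

We close with a remark on even radius. Suppose that $\Aut D=G$. An automorphism reversing $D$ then normalizes $G$, and may be chosen
to fix $v_0$ and to map $v_1$ to $v_{-1}$. So $D$ is reversible if and only if $G$ has an automorphism which fixes $\tau$ and maps
$\sigma$ to $\sigma^{-1}$ or $\tau\sigma^{-1}$. The hypothesis holds whenever two alternating cycles share at least three vertices
\cite[Lemma~3.5]{MP99}. For $R=\ZZ_n$ such an automorphism forces $r^2=\pm1$. Thus the exceptional graphs of \cite{M98,S08} are the
$\E_q$ with $q=0$ or $7\nmid q$, while those with $q$ a positive multiple of $7$ come from noncyclic covers. When the radius is even
and $\Aut D\ne G$, Theorem~\ref{the:main} still applies, but we have not found an explicit criterion for reversibility.

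\end{document}
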